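# Small-Radius Limits of Two-Particle and Randomly Perturbed Circular Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two disks of radius $r$ that move at unit speed in a circular table. Ranković and Porter found numerically that three diagnostics of chaos have the same order of magnitude for this system as for one particle that receives uniform kicks at Poisson times. We determine the comparison exactly as $r\to0$. We first prove that every limit of the two-particle collision process is a Kolmogorov process, and that averages over any time much longer than $1/r$ converge to equilibrium averages. We then show that the recurrence rates, initial autocorrelation decay rates, and finite-time Lyapunov exponents of the two systems have limiting ratios $1$, $10/9$, and $2$. We also prove that the collision times do not become Poissonian.

**One particle in a circular table moves regularly. Two small particles do so too, except at rare collisions, and it is tempting to treat these collisions as random kicks. The difficulty is that regular motion supplies no randomness between collisions. We show that the collisions themselves supply enough of it to bring the system to equilibrium, and we compute what the kicked model gets right and by how much it errs.**

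## I. Introduction

Billiards are basic models for the emergence of statistical behavior from deterministic motion [1]. Lansel, Porter, and Bunimovich [2] observed numerically that two disks in a circular table behave chaotically, although one disk is integrable. Ranković and Porter [3] proposed approximating such a system by a randomly kicked particle. Their simulations showed a collision frequency that is roughly linear in $r$ and diagnostics that agree in order of magnitude. They took ergodicity and Poisson collision times as working assumptions.

Existing theory concerns other settings. Dolgopyat and Nándori [4] proved an exponential law for the first encounter of two small particles in a dispersing table, using the mixing of the one-particle flow. For integrable motion, limit laws are known for the periodic Lorentz gas [5] and for targets that shrink to a point [6]. Our target instead shrinks to a curve. Lyapunov exponents of order $r\log(1/r)$ are predicted by Krylov's argument and by kinetic theory [7,8]. We know of no earlier ergodic theorem or proved Lyapunov asymptotics for two disks in a circle.

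We prove asymptotic ergodicity without identifying the law of the time between collisions. Long flights shear phase space strongly, so orbits can be constructed as in the anti-integrable limit of Aubry and Abramovici [9]. (See Ref. [10] for finite-time mixing of strongly sheared standard maps.) A finite-time version of Hopf's argument [1] then shows that persistent information is constant on microscopic cells. Finally, we show that flights lasting a small fraction of the mean free time connect these cells evenly.

In Section II, we set up the model, and in Section III, we define the diagnostics. Section IV contains the theorems and their proofs. In Section V, we discuss what remains open.

## II. Modelling the Two-Particle Billiard

We use the model of Ref. [3]. The table has radius 1, and at a collision each velocity is reflected in the common tangent of the disks, so both speeds remain 1. We divide lengths and times by $1-r$. The centers $x_1,x_2$ then move in the unit disk and collide at distance $\varepsilon=2r/(1-r)$.

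Write $v_i=(\cos\theta_i,\sin\theta_i)$, let $J$ be rotation by $\pi/2$, and put $x\wedge v=\langle Jx,v\rangle$. Collisions are invertible and preserve flux. As for ordinary billiards, the flow $\Phi^t$ is therefore defined almost everywhere and preserves normalized Lebesgue measure $\mu_\varepsilon$. In the *free flow*, with invariant measure $\mu_0$, the particles pass through each other.

Put
$$p_i=x_i\wedge v_i,\quad s_i=\langle x_i,v_i\rangle,\quad \ell_i=\sqrt{1-p_i^2},\quad a_i=\arccos p_i .$$
Then $x_i=s_iv_i-p_iJv_i$ and $dx_i\,d\theta_i=dp_i\,ds_i\,d\theta_i$. At the wall, $s_i$ decreases by $2\ell_i$ and $\theta_i$ increases by $2a_i$. Under $\mu_0$, the pair $p=(p_1,p_2)$ has density $4\ell_1\ell_2/\pi^2$.

For fixed $p$, the free flow is a linear flow on a torus with frequencies $\pi/\ell_i$ and $a_i/\ell_i$. By analyticity, these are rationally independent for almost every $p$. In particular, almost every orbit has collisions.

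The vector $y=(\sigma,\psi)=(s_1-s_2,\theta_1-\theta_2)$, with $|\psi|\le\pi$, changes in free motion only at the wall. If particle $i$ hits the wall $n_i$ times, then $y$ increases by
$$\Omega_n(p)=(2n_2\ell_2-2n_1\ell_1,\ 2n_1a_1-2n_2a_2-2\pi n_3),$$
where $n=(n_1,n_2,n_3)\in\mathbb Z^3$ is the *label*. The elapsed time is $\tau=2n_i\ell_i+O(1)$, so
$$D\Omega_n=\tau B+O(1),\qquad B=\begin{pmatrix}p_1/\ell_1^2&-p_2/\ell_2^2\\-1/\ell_1^2&1/\ell_2^2\end{pmatrix}.\tag{1}$$
The matrix $B$ is invertible on $\Pi^\circ=\{p\in(-1,1)^2:p_1\ne\pm p_2\}$.

We rotate each collision so that $x_1=(\xi,\zeta)$ and $x_2=(\xi-\varepsilon,\zeta)$, and we describe it by $z=(\xi,\zeta,\theta_1,\theta_2)$ with incoming angles. The outgoing angles are $\pi-\theta_i$. Normalized flux is
$$dm=(16\pi)^{-1}(\cos\theta_2-\cos\theta_1)_+\,dz,\qquad \xi^2+\zeta^2<1 .$$
The collision map $\mathcal T$ preserves $m$ conditioned on $|x_2|<1$. This conditioning changes $m$ by $O(\varepsilon)$, and we suppress it. The standard flux calculation [11] gives the mean collision frequency
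$$\nu=\nu_*\varepsilon\,(1+O(\varepsilon)),\qquad \nu_*=8/\pi^2 .\tag{2}$$

Let $P^-(z),Y^-(z)$ be the incoming values of $p,y$, and let $P^+(z),Y^+(z)$ be the outgoing values. With $\xi_1=\xi$ and $\xi_2=\xi-\varepsilon$,
$$P_i^\pm=\xi_i\sin\theta_i\pm\zeta\cos\theta_i .$$
The mirror map $z\mapsto z^*$, which changes the sign of $\zeta$, exchanges $P^-$ and $P^+$.

At $\varepsilon=0$, the Jacobian of $(P^-,P^+)$ is $\pm4\xi\zeta\sin(\theta_1-\theta_2)\sin(\theta_1+\theta_2)$. Let $Z^\circ$ be the open set of full measure on which this is nonzero and $P^\pm\in\Pi^\circ$. Every $p\in\Pi^\circ$ equals $P^-(z)$ for some $z\in Z^\circ$: choose a point with $\max|p_i|<|x|<1$, velocities with these angular momenta, and a generic contact normal.

A *chart* is a small subset of $Z^\circ$ on which $(P^-,P^+)$ are coordinates, with bounds uniform for small $\varepsilon$. We write $\rho$ for the density of $m$ in a chart.

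Near contact, phase volume equals both $dp\,dy\,dt\,d\varphi$ and $16\pi\varepsilon\,dm\,dt\,d\varphi$, where $\varphi$ is the overall rotation angle. Moreover, $(p,y)$ determines at most one incoming and one outgoing contact state. Hence
$$dp\,dy=16\pi\varepsilon\,dm,\qquad \left|\det\frac{\partial Y^\pm}{\partial P^\mp}\right|=16\pi\varepsilon\rho .\tag{3}$$

Below, constants may depend on fixed compact sets, and $o(1)$ refers to $\varepsilon\to0$. The letter $K$ denotes a finite union of closed boxes in $Z^\circ$.

## III. Diagnostics of Chaotic Dynamics

We use standard continuous-time versions of the three diagnostics in Ref. [3].

### A. Recurrence Rates

For a fixed threshold $d>0$, let
$$RR_T=T^{-2}\int_0^T\!\!\int_0^T\mathbf 1\{|x_1(t)-x_1(t')|<d\}\,dt\,dt' .$$

### B. Autocorrelation

The variable $p_1$ is the signed sine of the angle of incidence at the wall. In equilibrium, it has mean $0$ and variance $1/4$, so its autocorrelation is $R(T)=4\,\mathbb E[p_1(0)p_1(T)]$.

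### C. Lyapunov Exponents

The largest finite-time exponent is $\lambda_T=T^{-1}\log\|D\Phi^T\|$, computed in the coordinates $(x_i,\theta_i)$.

## IV. Comparing the Two-Particle and Perturbed Billiards

### A. The Perturbed One-Particle Billiard

In the *kicked billiard*, one particle moves in the unit disk. At the times of a Poisson process of rate $\nu$, its angle is replaced by an independent uniform angle. When computing $\lambda_T$, we give neighboring trajectories the same kicks. This noise differs from additive noise in the boundary map, which yields zero exponents in a disk [12].

### B. Statistics of Collision Times

An *encounter* of a free orbit is a time at which $|x_1-x_2|$ decreases through $\varepsilon$. Start the free flow at the outgoing ($+$) or incoming ($-$) state of $z$. For each later encounter, with state $z'$ and time $\tau$, place a unit mass at $(z,z',t)$, where $t=\varepsilon\tau$. Integration over $m(dz)$ defines measures $Q^\pm_\varepsilon$.

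An encounter with label $n$ satisfies
$$P^-(z')=P^\pm(z)=p,\qquad Y^-(z')-Y^\pm(z)=\Omega_n(p).\tag{4}$$
Conversely, every solution with large $n_1$ is an encounter. For $Q^+_\varepsilon$, the first encounter is the true next collision, and we call the others *blocked*.

**Lemma 1.** *Restrict $p$ to a compact set $\Pi\subset\Pi^\circ$. Then $Q^\pm_\varepsilon(t\le t_0)\le Ct_0+o(1)$. The part with $\big||\psi(z')|-|\psi(z)|\big|\le\delta$ has mass at most $C\delta t_0+o(1)$.*

*Proof.* Put $\kappa=p_1+p_2$. The component of $x_1-x_2$ along the bisector of the velocities is $\sigma\cos(\psi/2)+\kappa\sin(\psi/2)$. Because $|\sigma|\le2$ and $\kappa$ is bounded away from zero, every contact state satisfies
$$|\psi|\le\psi_*<\pi,\qquad |h|\le C\varepsilon,\qquad\text{where } h=\sigma+\kappa\tan(\psi/2).\tag{5}$$
Parametrize the starting state by $p$, $\psi$, and $b=h/\varepsilon$. By (3), $dm\le dp\,d\psi\,db$.

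Fix $\psi$ and $b$. Let $h_n,\psi_n$ be the values of $h,\psi$ at $y+\Omega_n(p)$, and let $E_n$ be the set of $p$ for which they satisfy (5). If $E_n$ is nonempty, then $n_2,n_3=O(1+n_1)$.

Cover $\Pi$ by finitely many small disks and work in one of them. There $D\Omega_n/n_1$ is close to a constant invertible matrix by (1). For $n_1$ at least some constant $n_0$, it follows that
$$|(h_n,\psi_n)(p)-(h_n,\psi_n)(\tilde p)|\ge cn_1|p-\tilde p|,\qquad p,\tilde p\in E_n .\tag{6}$$
Thus $E_n$ has area $O(\varepsilon/n_1^2)$, and its part with $\big||\psi_n|-|\psi|\big|\le\delta$ has area $O(\delta\varepsilon/n_1^2)$. There are $O(n_1^2)$ labels for each $n_1$, and $n_1\le Ct_0/\varepsilon+1$. Summation gives the main terms.

Finitely many labels have $n_1<n_0$, and $(n_1,n_2)\neq(0,0)$ for each of them. At $\varepsilon=0$, the equation $h_n=0$ reads
$$\kappa\left[\tan\tfrac{\psi+\beta}2-\tan\tfrac\psi2\right]+\alpha=0,\qquad(\alpha,\beta)=\Omega_n(p).$$
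For almost every $p$ we have $\alpha\ne0$, so there are finitely many solutions $\psi$. These labels therefore require $(p,\psi)$ to lie in a shrinking neighborhood of a compact null set. They contribute $o(1)$. ∎

Fix $\eta>0$. A *cell* is a cube of the grid of side $\eta\varepsilon$ in chart coordinates. For a pair $(z,z')$ in two charts, let $p$ be the common momentum in (4). Let $q$ and $q'$ be the remaining coordinates of $z$ and $z'$.

**Lemma 2.** *Let $I\subset(0,\infty)$ be a compact interval. Let $f(q,p,q')$ be bounded by 1, constant on grid cubes, and supported in fixed compact parts of the charts. Uniformly in $f$,*
$$\int f\,\mathbf 1_I(t)\,dQ^\pm_\varepsilon=|I|\int f\,\frac{2\rho(z)\rho(z')}{\ell_1\ell_2}\,dq\,dp\,dq'+o(1).$$

*Proof.* For fixed $q,q',n$, equation (4) determines $p$ locally. Changing variables from $p$ to $q'$ and using (1) and (3), we see that this solution carries mass
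$$\frac{16\pi\varepsilon^3\rho(z)\rho(z')}{t^2|\det B|}\,(1+O(\varepsilon))\,dq\,dq' .\tag{7}$$

Take a grid square $S$ in the $p$-plane and a point $p_*\in S$. Linearizing (4), we find that a solution lies in $S$ exactly when $\Omega_n(p_*)$ lies in a translate of $-\varepsilon^{-1}tB(S-p_*)$, up to a boundary layer of width $O(\varepsilon)$. This parallelogram has area $\eta^2t^2|\det B|$.

As $n_2,n_3$ vary, $\Omega_n(p_*)$ runs over a translate of a lattice of covolume $4\pi\ell_2$. Increasing $n_1$ by one shifts this translate by $(-2\ell_1,2a_1)$. Modulo the lattice, this shift is uniquely ergodic when the frequencies in Section II are independent. By Weyl's criterion, equidistribution is uniform over translations and over compact sets of such $p_*$.

A short interval of length $\Delta t$ contains about $\Delta t/(2\varepsilon\ell_1)$ values of $n_1$. The number of solutions is therefore asymptotic to
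$$\frac{\eta^2t^2|\det B|\,\Delta t}{8\pi\varepsilon\ell_1\ell_2}.$$
Multiplication by (7) gives the stated mass for $S$.

We can choose the compact set of $p_*$ so that the squares that miss it have arbitrarily small total area. Each of these squares has $O(1)$ solutions for each $n_1$. By (7), its mass is at most a constant times its area. ∎

Let $W$ be the density of $P^-$ under $m$ at $\varepsilon=0$, and let $m_p$ be the conditional law given $P^-=p$. Lemmas 1 and 2 give weak convergence on $K\times K\times(0,M]$:
$$Q^\pm_\varepsilon\to m(dz)\,\Lambda(p)\,m_p(dz')\,dt,\qquad p=P^\pm(z),\quad \Lambda=\frac{2W}{\ell_1\ell_2}.\tag{8}$$
The function $\Lambda$ is positive on $\Pi^\circ$, and
$$\int\Lambda g(p)\,d\mu_0=\nu_*\int g(P^\pm)\,dm .\tag{9}$$

**Lemma 3.** *As $t_0\to0$,*
$$\limsup_{\varepsilon\to0}Q^+_\varepsilon(z,z'\in K,\ t\le t_0,\ \text{blocked})=o(t_0).$$

*Proof.* Let $n'$ be the label of a blocked encounter $z'$, and let $n$ be the label of the first encounter $z''=\mathcal Tz$. Then $n_1\le n_1'\le Ct_0/\varepsilon$. Fix $\delta>0$. We distinguish three cases.

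First, suppose that $\big||\psi_n|-|\psi_{n'}|\big|\le\delta$. Because $\mathcal T$ is invertible and preserves $m$, the map $(z,z')\mapsto(z'',z')$ bounds this mass by the corresponding $Q^-_\varepsilon$-mass. That is at most $C\delta t_0+o(1)$ by Lemma 1.

Second, suppose that $n_1<n_0$, where $n_0$ depends on $\delta$. By the end of the proof of Lemma 1, $z$ lies for small $\varepsilon$ in a fixed closed set of arbitrarily small measure. By (8), this case has mass $o(1)$.

In the remaining case, fix the starting values $\psi,b$. Equation (1) gives
$$\nabla h_n=2n_1\ell_1\left(1,\tfrac\kappa2\sec^2\tfrac{\psi_n}2\right)B+O(1).$$
For large $n_0$, the vectors $\nabla h_n/n_1$ and $\nabla h_{n'}/n_1'$ are therefore uniformly independent. They are also nearly constant on disks of radius $c_\delta/n_1'$. In such a disk, the set on which $|h_n|,|h_{n'}|\le C\varepsilon$ has area at most $C_\delta\varepsilon^2/(n_1n_1')$.

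By (6) and the bound $\varepsilon n_1'\le C$, we can cover $E_n$ by $C_\delta n_1'/n_1$ such disks. Each disk admits $O(1)$ labels $n'$ with a given $n_1'$. Summing over the $O(n_1^2)$ labels $n$ gives $C_\delta\varepsilon^2$ for each pair $(n_1,n_1')$, and hence $C_\delta t_0^2$ in total.

Divide by $t_0$, and let $t_0\to0$ and then $\delta\to0$. ∎

From now on, $\tau(z)$ is the true time from $z$ to the next collision.

**Lemma 4.** *As $\varepsilon\to0$, the variables $\varepsilon\tau$ are tight in $(0,\infty)$ and uniformly integrable under $m$.*

*Proof.* Lemma 1 gives tightness at zero. The quantity $\nu\int(\tau-M/\varepsilon)_+\,dm$ is the $\mu_\varepsilon$-probability of no collision before time $M/\varepsilon$. We must show that this is small for large $M$.

Let $X$ count the encounters in $K$ of a $\mu_0$-distributed free orbit before that time. Put $\Lambda_K(p)=\Lambda(p)m_p(K)$, which is bounded. The flux formula and (9) give
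$$\mathbb EX\to M\,\mathbb E\Lambda_K,\qquad \mathbb E[X\Lambda_K]\to M\,\mathbb E\Lambda_K^2 .$$
By stationarity and (8),
$$\mathbb E[X(X-1)]=2\nu_*\int_{K\times K}(M-t)_+\,dQ^-_\varepsilon\to M^2\,\mathbb E\Lambda_K^2 .$$
Hence $\mathbb E(X-M\Lambda_K)^2\to M\,\mathbb E\Lambda_K\le M\nu_*$. For any $c>0$, Chebyshev's inequality gives
$$\limsup_{\varepsilon\to0}\mu_0(X=0)\le\mu_0(\Lambda_K<c)+\frac{\nu_*}{Mc^2}.$$
Let $M\to\infty$, then $K\uparrow Z^\circ$, and then $c\to0$. ∎

### C. Loss of Memory and Ergodicity

Put $z_j=\mathcal T^jz$ and $t_j=\varepsilon\tau(z_{j-1})$. The next lemma says that the past and the future are nearly independent within a cell.

**Lemma 5.** *Let $A(z_0,t_1,z_1,\dots,t_k,z_k)$ and $A'(z_{-k},t_{-k+1},\dots,t_0,z_0)$ be bounded and continuous. Summing over the cells $\mathcal C$ that meet a compact part of a chart, we have*
$$\lim_{\eta\to0}\limsup_{\varepsilon\to0}\sum_{\mathcal C}m(\mathcal C)\,|\mathrm{Cov}(A,A'\mid\mathcal C)|=0 .$$

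*Proof.* Call a flight *clean* if $|x_1-x_2|$ crosses the level $(1+\gamma)\varepsilon$ downward exactly once during it. By (2), the mean number of such crossings per flight is $1+\gamma+O(\varepsilon)$. With probability $1-o(1)$, there is one just before the final collision. A flight is therefore clean with probability at least $1-\gamma-o(1)$.

Call $z$ *regular* if $z_{-k},\dots,z_k$ lie in $K$ and the intervening flights are clean with $t_j\in[\delta,1/\delta]$. We take $\gamma=C_1\eta$, where $C_1$ is large and depends on $K,\delta,k$. By invariance and Lemma 4, the irregular set has arbitrarily small measure if we choose $K$ and $\delta$, then $\eta$, and then $\varepsilon$.

*Moving an orbit.* For regular $z$, write $z_j=(u_j,u_{j+1})$ in charts, so that $z=(q,p)=(u_0,u_1)$. With the future labels $n^j$ fixed, equation (4) becomes
$$Y^-(u_j,u_{j+1})-Y^+(u_{j-1},u_j)=\Omega_{n^j}(u_j),\qquad1\le j\le k .\tag{10}$$
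Locally, $\Omega_{n^j}^{-1}$ has Lipschitz constant $O(\varepsilon)$. The contraction principle thus solves (10) uniquely for $u_1,\dots,u_k$ in terms of $u_0$ and $u_{k+1}$, in neighborhoods whose size is independent of $\varepsilon$. Write $u_1=\Psi(u_0,u_{k+1})$. If $u_{k+1}$ is fixed, then
$$|\Delta u_j|\le(C\varepsilon)^j|\Delta u_0| .\tag{11}$$
Eliminating variables successively in the linearization of (10), and using (3), gives
$$\left|\det\frac{\partial\Psi}{\partial u_{k+1}}\right|=\prod_{j=1}^k\frac{16\pi\varepsilon\rho(u_j,u_{j+1})}{|\det(D\Omega_{n^j}(u_j)+O(1))|}.\tag{12}$$

Let $(\bar q,\bar p)$ be the center of the cell of $z$, and put $\hat p=\Psi(\bar q,u_{k+1})$. We claim that the resulting solution of (10) is the true orbit of $(\bar q,\hat p)$.

By (11), the starting state of each flight moves by $O(\eta\varepsilon)$, and its momenta move by $O(\eta\varepsilon^2)$. The flight lasts $O(1/\varepsilon)$, so all positions along it move by $O(\eta\varepsilon)$. For a fixed time near either end, both particles move on straight lines, and their distance is monotone. Elsewhere, the original distance is at least $(1+\gamma)\varepsilon$ because the flight is clean. For large $C_1$, no additional collision appears, which proves the claim.

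It follows that $A(z)=A(\bar q,\hat p)+o(1)$. The same construction in the past gives $\hat q$ with $A'(z)=A'(\hat q,\bar p)+o(1)$.

*Changing variables.* Consider the map $\Theta(z)=(\hat q,\hat p)$ on the regular part of a cell. By (11), it moves points by $O(\varepsilon^2)$.

The map is injective. Indeed, the true orbit of $(\bar q,\hat p)$ determines the future labels and $u_{k+1}$, and the orbit of $(\hat q,\bar p)$ determines the corresponding past data. Two points with the same image therefore satisfy both $|\Delta p|\le C\varepsilon|\Delta q|$ and $|\Delta q|\le C\varepsilon|\Delta p|$, so they coincide.

Differentiation gives
$$d\hat p=H(dp-L\,dq),\qquad d\hat q=H'(dq-L'\,dp),$$
where $L,L'=O(\varepsilon)$. Here $|\det H|$ is the ratio of the products (12) for the two orbits, which is $1+O(\varepsilon)$. The same holds for $H'$. Thus $\Theta$ has Jacobian $1+O(\varepsilon)$.

Consequently, if $z$ is uniform in the cell, then $(\hat q,\hat p)$ is also uniform, up to a total-variation error of at most a constant times the irregular fraction, plus $o(1)$. Under the uniform law, $\hat q$ and $\hat p$ are independent. The density $\rho$ is constant on a cell up to $O(\varepsilon)$, so summation over cells completes the proof. ∎

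We use the following facts from Rokhlin–Sinai theory [13]. Let $\mathsf S$ be an automorphism of a standard probability space. Its Pinsker $\sigma$-algebra is invariant and is the same for $\mathsf S$ and $\mathsf S^{-1}$. It lies in every $\sigma$-algebra $\mathcal A$ such that $\mathsf S^{-1}\mathcal A\subset\mathcal A$ and the translates of $\mathcal A$ generate. Triviality of the Pinsker algebra is the *Kolmogorov property*, which implies ergodicity and mixing.

**Theorem 1.**

*(a) As $\varepsilon\to0$, the laws under $m$ of the sequences $(z_j,t_j)_{j\in\mathbb Z}$ are tight, and every limit has the Kolmogorov property.*

*(b) Suppose that $\varepsilon T\to\infty$, and let $N$ count the collisions in $[0,T]$. In $\mu_\varepsilon$-probability, $N/(\nu T)\to1$, the empirical law of these collisions converges to $m$, and*
$$\frac1T\int_0^Tf\circ\Phi^t\,dt\to\int f\,d\mu_0\qquad\text{for every continuous }f .$$

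There is no upper limit on $T$, so the last statement also holds for infinite-time averages. Part (b) extends immediately to any fixed integrable density of initial conditions, conditioned on non-overlap.

*Proof.* (a) Lemma 4 gives tightness. Fix a sequence $\varepsilon\to0$ along which the laws converge. Let $\mathsf S$ be the shift of the limit process, and let $G$ be a bounded Pinsker-measurable function. We show that $G$ is constant.

For $j=-1,0,1$, we can approximate $G\circ\mathsf S^j$ in $L^2$ both by a future function $A_j$ and by a past function $A_j'$ of the kind in Lemma 5. Evaluate these functions on true orbits. The identity
$$\mathrm{Var}\,A_j+\mathrm{Var}\,A_j'=\mathrm{Var}(A_j-A_j')+2\,\mathrm{Cov}(A_j,A_j'),$$
applied in each cell, shows that $A_j$ is close to its cell average.

Now improve the approximations and let $\eta\to0$, doing both sufficiently slowly as $\varepsilon\to0$. We obtain uniformly bounded functions $F_j(z)$, with cell averages $\bar F_j$, such that:

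- the law of $F_0$ converges to that of $G$;
- $F_j\circ\mathcal T-F_{j+1}\to0$ in $L^1(m)$ for $j=-1,0$;
- $F_j-\bar F_j\to0$ in $L^1$ on each chart of a countable cover;
- Lemma 2 remains valid for these charts and all rational intervals.

Thus $|\bar F_{j+1}(z)-\bar F_j(z')|$ has vanishing integral over unblocked encounters in any pair of charts. By Lemma 3, its $Q^+_\varepsilon$-integral over $t\in[t_0/2,t_0]$ has upper limit $o(t_0)$. Apply Lemma 2, divide by $t_0$, and let $t_0\to0$. This gives
$$\int|\bar F_{j+1}(q,p)-\bar F_j(p,q')|\,dq\,dp\,dq'\to0 .\tag{13}$$

Use (13) for product neighborhoods of a point $z\in Z^\circ$ and its mirror image $z^*$. With $j=-1$, it shows that near $z$, the function $\bar F_0(q,p)$ is asymptotically a function of $p$ alone. With $j=0$ and the charts exchanged, it shows that $\bar F_0(q,p)$ is asymptotically a function of $q$ alone. Hence it is asymptotically constant there. Along a subsequence, $F_0$ converges in $L^1(m)$ to a locally constant function $c$ on $Z^\circ$.

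If $P^+(z)=P^+(\tilde z)$, then (13) compares both $c(z)$ and $c(\tilde z)$ with $\bar F_{-1}$ near $z^*$, so these values are equal. Thus $c$ is a locally constant function of $P^+\in\Pi^\circ$. It therefore depends only on the two signs of $P_1^+\pm P_2^+$. In the same way, it depends only on the two signs of $P_1^-\pm P_2^-$.

Fix generic velocities and move $x=(\xi,\zeta)$ around a circle. The incoming signs change on the two lines spanned by $v_1\pm v_2$. The outgoing signs change on the mirror images of these lines. The four lines are distinct, so each crossing leaves one pair of signs unchanged and therefore preserves $c$. All four incoming sign patterns occur on the circle. Hence $c$ is constant, and so is $G$.

(b) It suffices to consider sequences along which the laws in (a) converge. Apply the ergodic theorem to the limit, and cut long sums into blocks of fixed length. For bounded continuous $g$ and any $k=k(\varepsilon)\to\infty$, we obtain
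$$\frac1k\sum_{j<k}g(z_j)\to\int g\,dm,\qquad\frac1k\sum_{j<k}t_{j+1}\,g(P^+(z_j))\to\frac1{\nu_*}\int g(p)\,d\mu_0$$
in $L^1(m)$. The second limit uses Lemma 4 and the identity $\int g\,d\mu_\varepsilon=\nu\int\tau\,g(P^+)\,dm$.

Under $\mu_\varepsilon$, the last collision before time zero has law $\nu\tau\,dm$. By Lemma 4, both limits therefore hold in $\mu_\varepsilon$-probability. Taking $g=1$ and $k\approx(1\pm\delta)\nu T$ gives $N/(\nu T)\to1$. The assertions for the empirical law and for $f=g(p)$ follow.

For general $f$, let $\bar f(p)$ be its average over the invariant torus. Free-flow averages of $f$ over a large fixed time $T_0$ approximate $\bar f$ in $L^1(\mu_0)$. A collision occurs during that time with probability $O(\varepsilon T_0)$. By stationarity, the long-time averages of $f$ and $\bar f$ have the same limit. ∎

### D. Results

**Theorem 2.** *Start both systems in equilibrium.*

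*(a) If $\varepsilon T\to\infty$, then in both systems $RR_T$ converges in probability to the probability that two independent uniform points of the unit disk lie within distance $d$.*

*(b) The kicked billiard has $R(u/\nu)=e^{-u}$. For the two-particle billiard,*
$$\limsup_{\varepsilon\to0}\left|R(u/\nu)-1+\tfrac{10}9u\right|=o(u)\qquad(u\to0).$$

*(c) For every $\delta>0$,*
$$\lim_{u\to\infty}\limsup_{\varepsilon\to0}\mathbb P\left(\left|\frac{\lambda_{u/\nu}}{\nu\log(1/\varepsilon)}-c\right|>\delta\right)=0,$$
*where $c=2$ for the two-particle billiard and $c=1$ for the kicked billiard.*

*(d) In the two-particle billiard, the deflection angle $\chi\in[-\pi,\pi]$ has limiting density $\frac18\left(\cos\frac\chi2+\frac\chi2\sin\frac\chi2\right)$, and*
$$\liminf_{u\to0}\liminf_{\varepsilon\to0}\frac{m(\nu\tau\le u)}u\ge\frac{10}9 .$$
*For a Poisson process of rate $\nu$, this limit is 1.*

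In the original units, the collision frequency is asymptotic to $16r/\pi^2$, and the two-particle exponent in (c) is $(32/\pi^2)\,r\log(1/r)$.

*Proof.* (a) It suffices to show that the empirical law of the position becomes uniform. For two particles, this is Theorem 1.

For the kicked billiard, let $\mathcal K$ and $\mathcal E$ be conditional expectation given position and given angular momentum, respectively. Expand the semigroup at time $u/\nu$ according to the number of kicks. By the mean ergodic theorem, each free evolution between kicks is replaced by $\mathcal E$ as $\nu\to0$. The correlation of a function $g$ of angular momentum therefore converges to $\langle g,e^{u(\mathcal{EKE}-1)}g\rangle$.

The operator $\mathcal{EKE}$ is a self-adjoint contraction. Its fixed vectors are functions of position alone and also of angular momentum alone, so they are constant. Thus the covariance tends to zero as $u\to\infty$. Averaging over blocks and replacing $f$ by $\bar f$, as in Theorem 1(b), proves the claim.

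(b) After a uniform kick, $p_1$ has conditional mean zero. This gives $R(u/\nu)=e^{-u}$.

For two particles, $1-R(T)=2\,\mathbb E(p_1(T)-p_1(0))^2$. With $T=u/\nu$, Lemma 4 gives
$$\limsup_{\varepsilon\to0}\mathbb E[N\mathbf 1_{N\ge2}]\le2u\limsup_{\varepsilon\to0}m(\tau\le T)=o(u).$$
Multiple collisions are therefore negligible, and the coefficient of $u$ is $2\int(2\zeta\cos\theta_1)^2dm$.

To evaluate this, put $\alpha=(\theta_1+\theta_2)/2$ and $\beta=(\theta_1-\theta_2)/2$. For functions that are unchanged by reversing both velocities, the angular weight in $m$ can be replaced by a multiple of $|\sin\alpha\sin\beta|$. The weighted means of $\cos2\alpha$ and $\cos2\beta$ are both $-1/3$, so
$$\int\cos(\theta_1-\theta_2)\,dm=-\tfrac13,\qquad\int\cos2\theta_1\,dm=\tfrac19 .\tag{14}$$
Because $\int\zeta^2dm=1/4$, the coefficient is $2\cdot\frac59=\frac{10}9$.

(c) Differentiating the wall rule of Section II shows that a flight of duration $\tau$ maps a tangent vector to
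$$\delta x_i=-\frac{\tau s_i\,\delta p_i}{\ell_i^2}Jv_i+O(1),\qquad\delta\theta_i=-\frac{\tau\,\delta p_i}{\ell_i^2}+O(1).\tag{15}$$
Here $s_i$ and $v_i$ are the final values, and $\delta p_i=\delta x_i\wedge v_i+s_i\delta\theta_i$ is evaluated initially.

Consider a collision in $K$ with normal $e=(x_1-x_2)/\varepsilon$ and relative velocity $w=v_1-v_2$. Differentiating the contact condition shows that the normal turns by
$$\delta\varphi=\frac{w\wedge(\delta x_1-\delta x_2)}{\varepsilon\langle w,e\rangle}.$$
Both outgoing angles change by $2\delta\varphi+O(1)$, and the position variations remain $O(1)$. To leading order, the collision derivative thus has rank one and produces $\delta p_i=2s_i^+\delta\varphi$. (Superscripts $\pm$ again denote outgoing and incoming values.)

Combining this with (15), we find that the leading multiplier of $\delta\varphi$ from $z$ to the next collision $z'$ is
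$$-\frac{2\tau(1-\cos\psi)}{\varepsilon\langle w,e\rangle}\,\Gamma(z,z'),\qquad\Gamma=\sum_{i=1}^2\frac{s_i^+(z)\,s_i^-(z')}{\ell_i^2},$$
where $\psi,w,e$ are evaluated at $z'$.

At $\varepsilon=0$, both $s^+(z)$ and $s^-(z')$ lie on the hyperbola $s_1^2-s_2^2=p_2^2-p_1^2\ne0$. In particular, neither vector vanishes. For fixed $z$, the line $\Gamma=0$ meets this hyperbola in at most two points, and these fix the distance of $z'$ from the center. That distance has no atoms under $m_p$ for almost every $p$. Hence $\{\Gamma=0\}$ is null for the limit in (8). True flights are dominated by $Q^+_\varepsilon$, so $|\Gamma|$ is bounded below with probability arbitrarily close to 1.

Fix $u$. By stationarity and Lemma 4, with probability arbitrarily close to 1, the following all hold: $N$ is bounded, all collisions lie in some $K$, each $|\Gamma|$ is bounded below, and all $N+1$ complete or partial flights have durations comparable to $1/\varepsilon$. The leading terms of the $N$ collisions and $N+1$ flights then have a nondegenerate product. This includes the two end factors, because $s^\pm\neq0$. Therefore
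$$\log\|D\Phi^{u/\nu}\|=(2N+1)\log(1/\varepsilon)+O_{\mathbb P}(1).$$
Theorem 1(b) gives $N/u\to1$ in the iterated limit, so $c=2$.

A kick from $v$ to $v'$ preserves $\delta x$ and sets $\delta\theta=0$. By (15), a flight followed by a kick multiplies $\delta p$ by $\tau s\langle v,v'\rangle/\ell^2$ to leading order. At a kick, the state is in equilibrium and $v'$ is uniform, so this factor is comparable to $1/\varepsilon$ in probability. Hence the logarithm of the norm is $(N+1)\log(1/\varepsilon)+O_{\mathbb P}(1)$, where $N$ is Poisson with mean $u$. This gives $c=1$.

(d) We have $\chi=\pi-2\theta_1$ modulo $2\pi$. The density follows by combining the two preimages of $\chi$ and using
$$\int_0^{2\pi}|\cos\theta_2-\cos\theta_1|\,d\theta_2=4\left[\sin\theta_1+\left(\tfrac\pi2-\theta_1\right)\cos\theta_1\right],\qquad 0\le\theta_1\le\pi .$$

By Lemma 3 and (8),
$$\liminf_{\varepsilon\to0}m(\varepsilon\tau\le t_0)\ge t_0\int_K\Lambda_K(P^+)\,dm-o(t_0).$$
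Let $t_0\to0$ and then $K\uparrow Z^\circ$. By (2) and (9), the limit in (d) is at least $\int(\Lambda/\nu_*)^2d\mu_0=1+\mathrm{Var}(\Lambda/\nu_*)$.

Under $\mu_0$, the product $p_1p_2$ has mean $0$ and variance $1/16$. Equations (9) and (14) give
$$\mathrm{Cov}(\Lambda/\nu_*,\,p_1p_2)=\tfrac14\int\cos(\theta_1-\theta_2)\,dm=-\tfrac1{12}.$$
The Cauchy–Schwarz inequality yields $\mathrm{Var}(\Lambda/\nu_*)\ge16/144=1/9$. ∎

## V. Conclusions and Discussion

We have proved that the two-particle circular billiard becomes ergodic on the time scale $1/r$, and we have replaced the order-of-magnitude comparison of Ref. [3] by exact limits. The kicked billiard reproduces the recurrence rate. It underestimates the initial decay rate of the autocorrelation by a factor of $10/9$, because true deflections favor large angles. It underestimates the finite-time Lyapunov exponent by a factor of $2$, because it retains the shear of long flights but omits the dispersion at contact. It also produces too few short gaps, because the true collision rate depends on the angular momenta.

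These results are asymptotic. They do not exclude small regular regions at a fixed radius, and Theorem 2(c) does not give a lower bound for infinite-time exponents. We have also treated only the speed-preserving collisions of Ref. [3]. Momentum-conserving collisions have an additional integral of motion and need a separate analysis.

Equation (8) suggests a corrected random model, in which collisions occur at rate $\varepsilon\Lambda(p)$ and are drawn from $m_p$. Lemmas 2 and 3 confirm this law for short flights, but we have not proved it for flights of all lengths. That would require Poisson statistics for lattice points near a curved surface, a problem that resembles the Berry–Tabor conjecture [14]. Theorems 1 and 2 do not depend on its resolution.
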